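\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\dd}{\,dV}

\title{A flux identity for regularity and $p$-harmonic approximation\\
of weak inverse mean curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begingroup\small
\noindent\textbf{Abstract.}
Chen and Lien proved that locally bounded calibrated $BV$ solutions of
inverse mean curvature flow are locally Lipschitz, and that calibrated
Lipschitz solutions are recovered from their boundary values by
$p$-harmonic approximation, with error $O((p-1)^{1/3})$. We derive both
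theorems from one integral identity for Sobolev functions. The proof
needs no rescaling of the solutions, no $BV$ chain rule, and no boundary
gradient estimate. The same identity improves the error to
$O((p-1)^{1/2}|\log(p-1)|)$ as $p\downarrow1$.

\medskip
\noindent\textbf{Mathematics Subject Classification (2020).}
53E10, 35J92, 49Q20.

\medskip
\noindent\textbf{Keywords.}
Inverse mean curvature flow, $p$-Laplacian, calibrations, Lipschitz
regularity, rates of convergence.
\par\endgroup

\section{Introduction}

The weak theory of inverse mean curvature flow (IMCF) is due to Huisken
and Ilmanen \cite{HI}, who gave a variational meaning to the equation
\[
 \diver\left(\frac{\nabla u}{|\nabla u|}\right)=|\nabla u|.
\]
Moser \cite{Moser} obtained weak solutions as limits of $(1-p)\log v_p$,
with $v_p$ positive and $p$-harmonic. Benatti, Pluda, and Pozzetta
\cite[Theorem~2.8]{BPP} approximated proper flows in this way on bounded
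domains, and \cite[Question~1.10]{BMRSX} asks whether every weak flow is
locally such a limit. Chen and Lien \cite{CL} answered this question and
proved a regularity theorem for $BV$ solutions. We give simpler proofs of
their two main results.

Throughout, $(M,g)$ is a smooth Riemannian manifold of dimension $n\geq2$
without boundary, and $\Omega\subset M$ is open. The notions of solution
and the pairing $(\nu,Du)$ are defined in Section~\ref{prelim}.

\begin{theorem}[{\cite[Theorem~1.1]{CL}}]\label{regularity}
Assume that $u\in BV_{\rm loc}(\Omega)\cap L^\infty_{\rm loc}(\Omega)$
and that $\nu$ is a measurable vector field with
\begin{equation}\label{bvcal}
 |\nu|\leq1\ \text{ a.e.},\qquad
 \diver\nu=(\nu,Du)=|Du|\ \text{ as Radon measures on }\Omega.
\end{equation}
Then $u$ agrees a.e.\ with a locally Lipschitz variational weak solution
of IMCF. In particular, $Du$ has no singular part.
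\end{theorem}

\begin{theorem}[{\cite[Theorem~1.3]{CL}}]\label{main}
Assume that $u\in W^{1,\infty}(G)\cap C(\overline G)$ has a calibration
on a smooth domain $G\Subset M$ with $\partial G\neq\emptyset$. Put
$u_p=(1-p)\log v_p$, where $v_p\in W^{1,p}(G)\cap C(\overline G)$ is
$p$-harmonic in $G$ and equals $e^{-u/(p-1)}$ on $\partial G$. Then
\begin{equation}\label{rate}
 \|u_p-u\|_{C^0(\overline G)}
 +\left|\int_G|\nabla u_p|\dd-\int_G|\nabla u|\dd\right|
 \leq C(p-1)^{1/3}\qquad(1<p<2),
\end{equation}
with $C$ determined by $(G,g)$, $\operatorname{osc}_Gu$, and
$\|\nabla u\|_{L^\infty(G)}$. Hence $u_p\to u$ uniformly on $\overline G$
and strictly in $BV(G)$ as $p\downarrow1$.
\end{theorem}

The idea is as follows. Let $\nu$ calibrate $u$, and put
\[
 U=u_p,\qquad Z=|\nabla U|^{p-2}\nabla U,\qquad w=e^{-u}-e^{-U}.
\]
The field $e^{-u}\nu-e^{-U}Z$ is divergence-free, and it splits as
\begin{equation}\label{split}
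 2(e^{-u}\nu-e^{-U}Z)=(e^{-u}+e^{-U})(\nu-Z)+w(\nu+Z).
\end{equation}
Test it with $w$. The last term contributes $(\nu+Z)\cdot\nabla(w^2/2)$,
which can be integrated by parts once more. The result is
\begin{equation}\label{model}
 \frac12\int_Gw^2\bigl(|\nabla u|+|\nabla U|^p\bigr)\dd
 =\int_G(e^{-u}+e^{-U})(\nu-Z)\cdot\nabla w\dd.
\end{equation}
The integrand on the right is at most $C(p-1)$, so
$\int_G|\nabla(w^3)|\dd\leq C(p-1)$. The same computation for truncations
of $w$ gives the uniform estimate. It also tolerates $L^1$ errors in the
calibration equations, so it applies to mollifications of a $BV$ solution.
This gives Theorem~\ref{regularity}.

The closest earlier argument is that of \cite{CL}. It rescales the two
solutions by $1\pm\theta$, after \cite[Theorem~2.2]{HI}, applies a pair
of test functions to a pair of fluxes for each sign of the difference,
and finally optimizes in $\theta$. Identity \eqref{model} replaces these
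steps. For regularity, \cite{CL} carries out the comparison in $BV$. That
requires the absence of jumps and the chain, product, and normal trace
formulas of \cite{CMS}. It also requires a global bound on $Z$, obtained
from barriers, boundary $C^{1,\alpha}$ regularity, and a Bochner formula.
Mollification makes all of these unnecessary.

Several ingredients are not new. Exponential weights and test functions
are used in the comparison theory for $p=1$ by Maz\'on and Segura de
Le\'on \cite{MS} and by Latorre and Segura de Le\'on \cite{LS}. The
iteration over levels is Stampacchia's \cite{St}. From \cite{CL} we keep
the scalar inequality \eqref{scalar} and the passage from the uniform
error to the total variations; both are proved again below. We also keep
their plan of obtaining regularity from the interior estimate of
Kotschwar and Ni \cite{KN} for $p$-harmonic functions.

One further integration improves the rate. This is done in
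Section~\ref{sharper}, which is not needed for the two theorems above.

\begin{theorem}\label{half}
In Theorem~\ref{main}, the right side of \eqref{rate} can be replaced by
$C(p-1)^{1/2}(1+|\log(p-1)|)$, with $C$ determined by the same data.
\end{theorem}

\section{Calibrations and the Dirichlet problem}\label{prelim}

\begin{definition}
Let $u$ be locally Lipschitz on $\Omega$. It is a \emph{variational weak
solution} of IMCF if
\[
 \int_\Omega\bigl(|\nabla(u+\phi)|-|\nabla u|+\phi|\nabla u|\bigr)\dd\geq0
\]
for all compactly supported Lipschitz $\phi$. A \emph{calibration} of $u$
is a measurable vector field $\nu$ such that $|\nu|\leq1$ and
$\nu\cdot\nabla u=|\nabla u|$ a.e., and $\diver\nu=|\nabla u|$ in
distributions.
\end{definition}

A calibrated function is a variational weak solution, because the
integrand above is at least $\nu\cdot\nabla\phi+\phi\diver\nu$, which has
integral zero.

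For $u$ and $\nu$ as in Theorem~\ref{regularity}, the Anzellotti pairing
\cite{Anz} is the distribution
\begin{equation}\label{pairing}
 \langle(\nu,Du),\phi\rangle
 =-\int_\Omega u\,\nu\cdot\nabla\phi\dd-\int_\Omega\phi\,u^*\,d(\diver\nu).
\end{equation}
The precise representative $u^*$ is the approximate limit of $u$ or, at
a jump point, the mean of the two one-sided limits. We need one fact about
it: in a chart, the convolutions of $u$ with the rescalings of a radial
mollifier converge to $u^*$ at $\mathcal H^{n-1}$-a.e.\ point, and hence
$|Du|$-a.e.\ \cite[Lemma~3.76, Theorem~3.78, Corollary~3.80]{AFP}.
If $u$ is locally Lipschitz, then $(\nu,Du)=\nu\cdot\nabla u\,dV$.

Now fix a smooth domain $G\Subset M$ with $\partial G\neq\emptyset$, and
write $|E|$ for the volume of a set $E$. With $q=n/(n-1)$, the Sobolev
inequality reads
\begin{equation}\label{sobolev}
 \|f\|_{L^q(G)}\leq S\int_G|\nabla f|\dd
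 \qquad\text{for }f\in W^{1,1}_0(G),\quad S=S(G,g).
\end{equation}

Let $u\in W^{1,\infty}(G)\cap C(\overline G)$ satisfy $0\leq u\leq L$,
and let $\varepsilon=p-1\in(0,1)$. There is a unique $p$-harmonic
$v\in W^{1,p}(G)\cap C(\overline G)$ equal to $e^{-u/\varepsilon}$ on
$\partial G$, and $e^{-L/\varepsilon}\leq v\leq1$ by the maximum
principle \cite{HKM}. We call $U=-\varepsilon\log v$ the
\emph{$p$-approximation} of $u$. It satisfies $0\leq U\leq L$ and
$U-u\in W^{1,p}_0(G)$. Put $Z=|\nabla U|^{p-2}\nabla U$, with $Z=0$ where
$\nabla U=0$. Since
$|\nabla v|^{p-2}\nabla v=-\varepsilon^{-\varepsilon}e^{-U}Z$, we have
\begin{equation}\label{pequation}
 \int_Ge^{-U}Z\cdot\nabla\phi\dd=0,\qquad
 \int_GZ\cdot\nabla\phi\dd=-\int_G\phi\,|\nabla U|^p\dd
\end{equation}
for all bounded $\phi\in W^{1,p}_0(G)$. The second equation is the first
one applied to $e^U\phi$.

The following estimate is used only for Theorem~\ref{regularity}.

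\begin{theorem}[{Kotschwar--Ni \cite[Theorem~1.1]{KN}}]\label{KN}
Let $1<p<2$, and let $v$ be positive and $p$-harmonic on a ball
$B(x,R)\Subset M$ where the sectional curvature is at least $-K^2$.
Then $(p-1)|\nabla\log v|\leq C(n,K,R)$ on $B(x,R/2)$, with a constant
independent of $p$.
\end{theorem}

\section{A flux identity}\label{identitysection}

Keep $G,u,U,Z,L,\varepsilon$ as above, and suppose that
$|\nabla u|\leq\Lambda$. We do not assume that $u$ is calibrated. Let
$\nu$ be any measurable vector field with $|\nu|\leq1$ and
$\diver\nu\in L^\infty(G)$, and define the \emph{defect} of $(u,\nu)$ by
\[
 r=\bigl(|\nabla u|-\nu\cdot\nabla u\bigr)
   +\bigl|\diver\nu-|\nabla u|\bigr|.
\]
Both terms are nonnegative, and $r=0$ for a calibration. Write
\[
 t=|\nabla u|,\qquad s=|\nabla U|,\qquad
 w=e^{-u}-e^{-U},\qquad E_k=\{|w|>k\}.
\]
Then $w\in W^{1,p}_0(G)$, $|w|\leq1$, and $|\nabla w|\leq t+s$.

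Set $b(s)=s|\log s|$ for $0\leq s\leq1$, with $b(0)=0$, and
$b(s)=e^{2L}\Lambda^2$ for $s>1$. Thus
$0\leq b\leq1+e^{2L}\Lambda^2$, and
\begin{equation}\label{scalar}
 (s-\lambda)(1-s^\varepsilon)\leq\varepsilon\,b(s)
 \qquad\text{whenever }0\leq\lambda\leq e^L\Lambda.
\end{equation}
For $s\leq1$ this follows from $1-s^\varepsilon\leq\varepsilon|\log s|$.
For $s>1$ the left side is positive only if $s<\lambda$, and then it is
at most $\lambda\varepsilon(s-1)\leq\varepsilon\lambda^2$.

\begin{proposition}\label{comparison}
For every $k\geq0$,
\begin{equation}\label{energy}
 \int_G(w^2-k^2)_+(t+s)\dd
 \leq10\int_{E_k}\bigl(\varepsilon b(s)+r\bigr)\dd,
\end{equation}
and consequently
\begin{equation}\label{cubic}
 \bigl\|(|w|-k)_+^3\bigr\|_{L^q(G)}
 \leq30S\Bigl(\varepsilon(1+e^{2L}\Lambda^2)|E_k|+\int_Gr\dd\Bigr).
\end{equation}
\end{proposition}

\begin{proof}
The functions $\chi=\operatorname{sgn}(w)(|w|-k)_+$ and
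$\psi=\frac12(w^2-k^2)_+$ lie in $W^{1,p}_0(G)$, vanish outside $E_k$,
and are at most $1$ in absolute value. Their gradients are
$\nabla\chi=\mathbf 1_{E_k}\nabla w$ and $\nabla\psi=w\nabla\chi$.
Multiply \eqref{split} by $\nabla\chi$ and integrate. By the first
equation in \eqref{pequation},
\[
 -2\int_G\chi\diver(e^{-u}\nu)\dd
 =\int_{E_k}(e^{-u}+e^{-U})(\nu-Z)\cdot\nabla w\dd
  +\int_G(\nu+Z)\cdot\nabla\psi\dd.
\]
Integrating the last term by parts with the second equation in
\eqref{pequation} gives the identity
\begin{equation}\label{identity}
 \begin{split}
 \int_G\psi\,(\diver\nu+s^p)\dd
 ={}&\int_{E_k}(e^{-u}+e^{-U})(\nu-Z)\cdot\nabla w\dd\\
 &+2\int_G\chi\diver(e^{-u}\nu)\dd.
 \end{split}
\end{equation}
We estimate its terms pointwise. First,
$|\diver(e^{-u}\nu)|=e^{-u}|\diver\nu-\nu\cdot\nabla u|\leq r$.
Next, $\nabla w=e^{-U}\nabla U-e^{-u}\nabla u$ and $|Z|=s^\varepsilon$, so
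\begin{align*}
 (\nu-Z)\cdot\nabla w
 &=e^{-U}(\nu\cdot\nabla U-s^p)+e^{-u}(Z\cdot\nabla u-\nu\cdot\nabla u)\\
 &\leq e^{-U}(s-e^{U-u}t)(1-s^\varepsilon)+r
 \ \leq\ \varepsilon b(s)+r
\end{align*}
by \eqref{scalar}. Hence the right side of \eqref{identity} is at most
$4\int_{E_k}(\varepsilon b(s)+r)\dd$. On the left side, \eqref{scalar}
with $\lambda=0$ gives
$\diver\nu+s^p\geq t+s-(\varepsilon b(s)+r)$. This proves \eqref{energy}.

Finally, $|\nabla(|w|-k)_+^3|\leq3(w^2-k^2)_+(t+s)$, so \eqref{cubic}
follows from \eqref{energy} and \eqref{sobolev}.
\end{proof}

\section{Regularity and uniform convergence}

The proofs of Theorems~\ref{regularity} and~\ref{main} are independent of
each other. The first uses \eqref{cubic} with $k=0$, and the second uses
it with $r=0$.

\begin{lemma}\label{smoothing}
Let $u,\nu$ be as in Theorem~\ref{regularity}. Let $G\Subset G'$ be
coordinate balls whose closures lie in a chart of $\Omega$, and suppose
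that $0\leq u\leq L$ near $\overline{G'}$. There are pairs $(u_j,\nu_j)$,
smooth on $\overline G$, with $0\leq u_j\leq L$ and $|\nu_j|\leq1$, such
that $u_j\to u$ in $L^1(G)$ and their defects $r_j$ tend to $0$ in
$L^1(G)$.
\end{lemma}

\begin{proof}
Write $dV=\omega\,dx$ and $\mu=|Du|$. Let $\rho_j(x)=j^n\rho(jx)$, where
$\rho\geq0$ is a radial mollifier supported in the unit ball. For large
$j$ define on $G'$
\[
 u_j=\rho_j*u,\qquad X_j=\omega^{-1}\rho_j*(\omega\nu).
\]
Then $\diver X_j=\omega^{-1}\rho_j*\mu$. Also
$du_j=\rho_j*(\omega^{-1}\xi\mu)$, where the covector field $\xi$ is the
direction of $Du$, so that $|\xi|_g=1$ $\mu$-a.e. On a ball of radius
$1/j$, the metric and $\omega$ vary by a factor $1+O(1/j)$. Hence there
are constants $c_j\uparrow1$ with $c_j|X_j|\leq1$ and
$c_j|\nabla u_j|\leq\diver X_j$ on $G'$. For $\nu_j=c_jX_j$ we obtain
\begin{equation}\label{squeeze}
 \nu_j\cdot\nabla u_j\leq|\nabla u_j|\leq c_j^{-2}\diver\nu_j.
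\end{equation}

The right side of \eqref{squeeze}, multiplied by $dV$, tends to $\mu$ in
distributions. So does the left side. Indeed, for
$\phi\in C_c^\infty(G')$,
\[
 \int\phi\,X_j\cdot\nabla u_j\dd
 =-\int u_jX_j\cdot\nabla\phi\dd-\int\rho_j*(\phi u_j)\,d\mu.
\]
Here $u_jX_j\to u\nu$ boundedly a.e. Since $\rho*\rho$ is again a radial
mollifier,
\[
 \rho_j*(\phi u_j)=\phi\,(\rho_j*\rho_j*u)+O(1/j)\longrightarrow\phi u^*
 \qquad\text{boundedly $\mu$-a.e.}
\]
By \eqref{pairing} and \eqref{bvcal}, the integral tends to
$\int\phi\,d\mu$.

Take $\phi\geq0$ equal to $1$ on $G$. It follows that the nonnegative
function $d_j=c_j^{-2}\diver\nu_j-\nu_j\cdot\nabla u_j$ tends to $0$ in
$L^1(G)$, and that $\diver\nu_j\geq0$ is bounded in $L^1(G)$. By
\eqref{squeeze}, $r_j\leq d_j+(c_j^{-2}-1)\diver\nu_j$, which tends to
$0$ in $L^1(G)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{regularity}]
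Adding a constant to $u$ does not affect \eqref{bvcal}, so
Lemma~\ref{smoothing} applies on a ball $G$ around any given point.
Put $\Lambda_j=\|\nabla u_j\|_{L^\infty(G)}$ and choose $p_j\in(1,2)$ with
$(p_j-1)(1+\Lambda_j^2)\to0$. Let $U_j$ be the $p_j$-approximation of
$u_j$ on $G$. By \eqref{cubic} with $k=0$, we have
$e^{-u_j}-e^{-U_j}\to0$ in $L^{3q}(G)$. Since $0\leq u_j,U_j\leq L$, it
follows that $U_j\to u$ in $L^1(G)$.

By Theorem~\ref{KN}, the gradients $\nabla U_j$ are bounded on compact
subsets of $G$, uniformly in $j$. Therefore
$u\in W^{1,\infty}_{\rm loc}(G)$, and $u$ has a locally Lipschitz
representative on $\Omega$. For this representative, \eqref{bvcal} says
that $\nu$ is a calibration. It is thus a variational weak solution.
\end{proof}

For the uniform estimate we use Stampacchia's lemma \cite{St} in the
following form.

\begin{lemma}\label{iteration}
Let $A,\beta>0$. If $\|(|w|-k)_+^\beta\|_{L^q(G)}\leq A|E_k|$ for all
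$k\geq0$, then $\|w\|_{L^\infty(G)}\leq2^n(A|G|^{1/n})^{1/\beta}$.
\end{lemma}

\begin{proof}
Put $m(k)=|E_k|/|G|\leq1$ and $H=(A|G|^{1/n})^{1/\beta}$. Chebyshev's
inequality gives $m(k+h)^{(n-1)/n}\leq(H/h)^\beta m(k)$ for $h>0$. At the
levels $k_i=2^n(1-2^{-i})H$, induction on $i\geq0$ gives
$m(k_i)\leq2^{-\beta ni}$. Hence $m(2^nH)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
A constant added to $u$ is also added to $u_p$, so we may assume
$0\leq u\leq L=\operatorname{osc}_Gu$. Use the notation of
Section~\ref{identitysection} with $U=u_p$,
$\Lambda=\|\nabla u\|_{L^\infty(G)}$, and $\nu$ a calibration. Then $r=0$,
and \eqref{cubic} is the hypothesis of Lemma~\ref{iteration} with
$\beta=3$ and $A=C\varepsilon$. As $w$ is continuous on $\overline G$,
\[
 \delta:=\|U-u\|_{C^0(\overline G)}
 \leq e^L\|w\|_{L^\infty(G)}\leq C\varepsilon^{1/3}.
\]

For the total variations we argue as in \cite{CL}. Testing the
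divergence-free fields $e^{-u}\nu$ and $e^{-U}Z$ with $e^U-e^u$ gives
\[
 \int_Gt\dd=\int_Ge^{U-u}\nu\cdot\nabla U\dd,\qquad
 \int_Gs^p\dd=\int_Ge^{u-U}Z\cdot\nabla u\dd.
\]
Thus $\|t\|_{L^1}\leq e^\delta\|s\|_{L^1}$ and, by H\"older's inequality,
$\|s\|_{L^p}\leq e^\delta\|t\|_{L^p}$. Together with
$s\leq s^p+\varepsilon$ and $t^p\leq t+\varepsilon t^2$, these imply
\[
 e^{-\delta}\int_Gt\dd\leq\int_Gs\dd
 \leq\varepsilon|G|+e^{2\delta}\int_G(t+\varepsilon t^2)\dd.
\]
Since $\delta\leq L$ and $t\leq\Lambda$, we conclude that
\begin{equation}\label{variation}
 \left|\int_Gs\dd-\int_Gt\dd\right|\leq C(\delta+\varepsilon).
\end{equation}
All constants depend only on $(G,g)$, $L$, and $\Lambda$. This proves
\eqref{rate}.
\end{proof}

\section{A sharper rate}\label{sharper}

So far we have used only that $b$ is bounded. The improvement comes from
its vanishing at $s=0$.

\begin{proof}[Proof of Theorem~\ref{half}]
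Keep the notation of the last proof, put $\Theta=t+s$, and let $\ell>1$.
The constants below are independent of $\ell$. For $0<s\leq1$ we have
$|\log s|\leq\ell s^{-1/\ell}$, so $b(s)\leq C\ell\,\Theta^{1-1/\ell}$
for all $s$. Fix $k\geq0$ and put $F=(w^2-k^2)_+$. At the level
$\sqrt{k^2+h}$, inequality \eqref{energy} gives
\[
 \int_G(F-h)_+\Theta\dd
 \leq C\varepsilon\ell\int_{\{F>h\}}\Theta^{1-1/\ell}\dd
 \qquad(h>0).
\]
Multiply by $\ell(\ell-1)h^{\ell-2}$, integrate over $h>0$, and apply
H\"older's inequality:
\[
 I:=\int_GF^\ell\Theta\dd
 \leq C\varepsilon\ell^2\int_{E_k}(F^\ell\Theta)^{1-1/\ell}\dd
 \leq C\varepsilon\ell^2\,I^{1-1/\ell}|E_k|^{1/\ell}.
\]
Since $I$ is finite, $I\leq(C\varepsilon\ell^2)^\ell|E_k|$. For
$\beta=2\ell+1$ we have $|\nabla(|w|-k)_+^\beta|\leq\beta F^\ell\Theta$.
By \eqref{sobolev}, Lemma~\ref{iteration} therefore applies with
$A=S\beta(C\varepsilon\ell^2)^\ell$, and
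\[
 \delta\leq e^L\|w\|_{L^\infty(G)}
 \leq C\ell\,\varepsilon^{\frac12-\frac1{4\ell+2}}.
\]
Take $\ell=1+|\log\varepsilon|$, so that
$\varepsilon^{-1/(4\ell+2)}\leq e^{1/4}$. Then
$\delta\leq C\varepsilon^{1/2}(1+|\log\varepsilon|)$, and
\eqref{variation} gives the same bound for the difference of the total
variations.
\end{proof}

We do not know whether the exponent $1/2$ is optimal.

\end{document}
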